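\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gs}{\sigma}
\newcommand{\hess}{\nabla^2}
\newcommand{\gra}{\nabla}
\newcommand{\de}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Prescribing $\gs_2$ Curvature on Four-manifolds\\
with Umbilic Boundary: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S.~Chen's existence theorem for the $\gs_2$
curvature on four-manifolds with umbilic boundary. An inequality on level
sets bounds the conformal factor directly, so that no blow-up analysis,
Liouville theorem or positive mass theorem is needed.
\end{abstract}

This paper gives a new proof of the main result of Chen \cite{Chen09},
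which solves a fully nonlinear Neumann problem from conformal geometry.
The proof rests on two global estimates and a fixed point theorem.

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian four-manifold
with nonempty boundary. We write $Ric$ and $R$ for its Ricci and scalar
curvatures, $n$ for the inner unit normal, $L$ for the second fundamental
form of $\de M$, and $h=\tr L$. Greek indices are tangential. The boundary
is umbilic if $L$ is a pointwise multiple of the induced metric. The Yamabe
constant and the Schouten tensor are
$$Y(M,\de M,[g])=\inf_{\hat g\in[g],\ \mathrm{Vol}(\hat g)=1}
\Big(\int_M R_{\hat g}+2\oint_{\de M}h_{\hat g}\Big),\qquad
A_g=\frac12\Big(Ric-\frac R6\,g\Big).$$
For a symmetric two-tensor $B$ we put $\gs_2(B)=\frac12((\tr B)^2-|B|^2)$,
and we write $B\in\Gamma_2^+$ if $\tr B>0$ and $\gs_2(B)>0$.

On closed four-manifolds with positive Yamabe constant and positive total
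$\gs_2$ curvature, Chang-Gursky-Yang \cite{CGY1}, \cite{CGY2} found conformal
metrics of constant $\gs_2$ curvature. Gursky-Viaclovsky \cite{GV03} later
shortened the first half of that work, the construction of a metric with
$A\in\Gamma_2^+$. When there is a boundary, the Chern-Gauss-Bonnet formula
shows that
$$\kappa=\int_M\gs_2(A_g)+\frac12\oint_{\de M}\mathcal B_g$$
depends only on $[g]$, where
$$\mathcal B_g=\tfrac12Rh-R_{nn}h-R_{\gamma\ga\gamma\gb}L^{\ga\gb}
+\tfrac13h^3-h|L|^2+\tfrac23\tr L^3 .$$
Observe that $\mathcal B_g=0$ if $L=0$. The round hemisphere has
$\gs_2=\frac32$ and $\kappa=2\pi^2$. The following are Theorems 1 and 2 of
\cite{Chen09}.

\begin{theorem}\label{t:const}
Assume that $\de M$ is umbilic, $Y(M,\de M,[g])>0$ and $\kappa>0$. Then some
$\hat g\in[g]$ has constant positive $\gs_2(A_{\hat g})$ and
$\mathcal B_{\hat g}=0$.
\end{theorem}

\begin{theorem}\label{t:f}
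Assume in addition that $(M,g)$ is not conformal to the round hemisphere.
Then every smooth $f>0$ equals $\gs_2(A_{\hat g})$ for some $\hat g\in[g]$
with $\mathcal B_{\hat g}=0$.
\end{theorem}

In both cases the metric we obtain has positive scalar curvature and totally
geodesic boundary.

The proof in \cite{Chen09} starts from Escobar's solution of the Yamabe
problem \cite{Es92} and uses his strict inequality for the Yamabe constant,
which depends on the positive mass theorem. It then combines degree theory
for a nonlocal equation, local interior and boundary estimates, a blow-up
analysis in four cases, and the classification of entire solutions on
$\mathbb R^4$. Other boundary estimates for such equations are available;
see Jin-Li-Li \cite{JLL}, Chen-Wei \cite{CW} and the references there. To our
knowledge, the earlier proofs of Theorem~\ref{t:f} and of its closed version
all obtain the $C^0$ bound by blow-up. We use none of the ingredients just
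listed.

We now state the two estimates. The Schouten tensor of $\hat g=e^{-2u}g$ is
$$W=W[u]=\hess u+du\otimes du-\tfrac12|\gra u|^2g+A_g .$$
Traces, norms and integrals are taken with respect to $g$ unless we say
otherwise. If $\de M$ is totally geodesic for $g$, it is so for $\hat g$
exactly when $u_n=0$ on $\de M$. The equation to be solved is then
$\gs_2(W)=fe^{-4u}$.

\begin{theorem}\label{t:osc}
Suppose that $\de M$ is totally geodesic, $A_g\in\Gamma_2^+$ and
$\kappa<2\pi^2$. Let $f>0$ be smooth, and let $\lambda>0$ and $0\le p\le4$
be constants. If $u$ is a smooth solution of
\begin{equation}\label{e:p}
\gs_2(W)=\lambda fe^{-pu},\quad W\in\Gamma_2^+\ \text{ in }M,\qquad
u_n=0\ \text{ on }\de M,
\end{equation}
then $\max u-\min u\le C$, where $C$ depends only on $g$ and $f$.
\end{theorem}

For the derivative estimate we consider
\begin{equation}\label{e:t}
\tr W=\sqrt{t|W|^2+e^{\psi-pu}}\ \text{ in }M,\qquad
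u_n=0\ \text{ on }\de M .
\end{equation}
At $t=1$ this says that $W\in\Gamma_2^+$ and $2\gs_2(W)=e^{\psi-pu}$.

\begin{theorem}\label{t:der}
Suppose that $\de M$ is totally geodesic, $0<t_0\le t\le1$, $0\le p\le4$ and
$\psi\in C^3(M)$. Let $u\in C^{2,1/2}(M)$ solve (\ref{e:t}), with
$\int_Mu=0$ and $\|\psi\|_{C^3}+p\|u\|_{C^0}\le\Lambda$. Then
$$\|u\|_{C^4}\le C(g,t_0,\Lambda).$$
If $\psi$ is smooth, so is $u$.
\end{theorem}

Theorem~\ref{t:osc} is the main point. Its proof adapts the monotone quantity
that Fang-Wei \cite{FW} and Fang-Ma-Wei \cite{FMW} introduced on the level
sets of solutions in $\mathbb R^4$, where it gave symmetry and nonexistence
results. We add two observations. First, on a curved background with
$A_g\in\Gamma_2^+$, all curvature terms can be collected into one term with a
favorable sign; see (\ref{e:div}). Second, when $\kappa<2\pi^2$ the resulting
inequality integrates to a bound for the oscillation. Under a smallness
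assumption on the total curvature, $C^0$ estimates were obtained earlier by
Han \cite{Han}.

The remaining steps simplify known arguments. The interior computation for
Theorem~\ref{t:der} is that of Chen \cite{Chen05}, and the idea of pushing the
maximum off the boundary comes from \cite{Chen09}. Since the $C^0$ bound is
already known, we need it only once and without cutoff functions. The family
(\ref{e:t}) is a reparametrization of the path in \cite{GV03}. The case
$\kappa\geq2\pi^2$ is handled by a boundary version of the Green's function
identity with which Hang-Yang \cite{HY} reproved an inequality of Gursky
\cite{Gu99}. All of these steps are proved below. Apart from linear elliptic
theory, we quote only the Evans-Krylov estimate and its Neumann version,
Schaefer's fixed point theorem, the Euclidean isoperimetric inequality and
Bishop's volume theorem.

Section~\ref{s:back} collects elementary facts. In Section~\ref{s:four} we
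deduce Theorems~\ref{t:const} and \ref{t:f} from the two estimates, which are
proved in Sections~\ref{s:osc} and \ref{s:der}.

\section{Background}\label{s:back}

We write $A=A_g$, $J=\tr A=R/6$ and
$$S=\tr W=\Delta u-|\gra u|^2+J .$$
For a symmetric two-tensor $B$, set
$$T(B)=(\tr B)g-B,\qquad \rho(B)=(\tr B)g+2B .$$
Thus $\rho(A)=Ric$, and $\dv T(A)=0$ by the contracted Bianchi identity.

\begin{lemma}\label{l:alg}
Let $B,B'\in\Gamma_2^+$ and let $\nu$ be a unit vector. Then\par
(a) $T(B)$ is positive definite and $\langle T(B),B'\rangle>0$;\par
(b) $3\gs_2(B)\le T(B)(\nu,\nu)\,\rho(B)(\nu,\nu)$. In particular, $\rho(B)$
is positive definite.
\end{lemma}

\begin{proof}
Part (a) follows from $|B|<\tr B$, $|B'|<\tr B'$ and the Cauchy-Schwarz
inequality. For (b), put $b=B(\nu,\nu)$, and let $\tau=T(B)(\nu,\nu)$, which
is the trace of $B$ on $\nu^\perp$. Then $|B|^2\ge b^2+\tau^2/3$, so
$2\gs_2(B)\le\frac23\tau(3b+\tau)$. Finally, $3b+\tau=\rho(B)(\nu,\nu)$.
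\end{proof}

\begin{lemma}\label{l:bdy}
Let $\de M$ be totally geodesic, and let $u\in C^3$ satisfy $u_n=0$ on
$\de M$. Then, in an orthonormal frame on $\de M$,
$$u_{\ga n}=A_{\ga n}=W_{\ga n}=0,\qquad W_{\ga\gb,n}=A_{\ga\gb,n},\qquad
\sum_\ga A_{\ga\ga,n}=0 .$$
\end{lemma}

\begin{proof}
The Codazzi equation gives $R_{\ga\gb\gamma n}=0$, hence $A_{\ga n}=0$. Since
$n$ is parallel along $\de M$, tangential differentiation gives
$u_{\ga n}=0$, $u_{\ga n\gb}=0$ and $A_{\ga n,\gb}=0$. The difference
$u_{\ga\gb n}-u_{\ga n\gb}$ is a combination of the terms
$R_{\ga\gamma\gb n}u_\gamma$ and $R_{\ga n\gb n}u_n$, so $u_{\ga\gb n}=0$. The
claims about $W$ follow from its definition. The last claim is the normal
component of $\dv T(A)=0$.
\end{proof}

\begin{lemma}\label{l:div}
For $u\in C^3$ we have
\begin{align}
\dv(T(W)\gra u)&=2\gs_2(W)-\langle T(W),A\rangle
-\tfrac12\rho(W)(\gra u,\gra u),\label{e:div}\\
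\dv X&=2\gs_2(W)-2\gs_2(A),\label{e:X}
\end{align}
where $X=T(W)\gra u+T(A)\gra u+\frac12|\gra u|^2\gra u$.
\end{lemma}

\begin{proof}
Since $\dv T(A)=0$, we have $\dv(T(A)\gra u)=\langle T(A),\hess u\rangle$.
Expressing $\hess u$ through $W$ and using $\tr T(A)=3J$, we get
\begin{equation}\label{e:divA}
\dv(T(A)\gra u)=\langle T(A),W\rangle-2\gs_2(A)
+\tfrac12\rho(A)(\gra u,\gra u).
\end{equation}
Apply this identity to the metric $e^{-2u}g$ and the function $-u$. The roles
of $A$ and $W$ are exchanged, and each term is $e^{4u}$ times the same
expression computed with $g$. This proves (\ref{e:div}). Next,
$$\dv(|\gra u|^2\gra u)=|\gra u|^2\Delta u+2\hess u(\gra u,\gra u)
=(\rho(W)-\rho(A))(\gra u,\gra u).$$
Adding half of this to (\ref{e:div}) and (\ref{e:divA}) gives (\ref{e:X}),
because $\langle T(W),A\rangle=\langle T(A),W\rangle$.
\end{proof}

In the situation of Lemma~\ref{l:bdy}, the fields $T(W)\gra u$ and $X$ are
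tangent to $\de M$. In particular,
\begin{equation}\label{e:kappa}
\int_M\gs_2(W)=\int_M\gs_2(A)=\kappa .
\end{equation}

The next lemma is the boundary form of a well-known fact about small domains;
compare B\'erard-Meyer \cite{BM}.

\begin{lemma}\label{l:iso}
Fix a smooth metric on $M$ and $0<\theta<1$. There is
$v_0\in(0,\mathrm{Vol}(M))$ with the following property. If an open set of
volume $V\le v_0$ is cut out of $M$ by a smooth hypersurface $\Sigma$
transversal to $\de M$, then $\mathrm{Area}(\Sigma)^4\ge64\pi^2\theta\,V^3$.
\end{lemma}

\begin{proof}
By reflection, the isoperimetric inequality of $\mathbb R^4$ gives
$(64\pi^2)^{1/4}\|\phi\|_{4/3}\le\|\gra\phi\|_1$ for Lipschitz functions with
compact support in the closed half-space. Fix $\theta'\in(\theta,1)$. Cover
$M$ by finitely many charts in the half-space in which the metric is so close
to Euclidean that this inequality holds with $64\pi^2\theta'$ in place of
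$64\pi^2$. With a subordinate partition of unity $\{\eta_i\}$,
$$(64\pi^2\theta')^{1/4}\|\phi\|_{4/3}\le\sum_i\|\gra(\eta_i\phi)\|_1
\le\|\gra\phi\|_1+C\|\phi\|_1 .$$
Letting $\phi$ approximate the indicator function of the set, we obtain
$(64\pi^2\theta')^{1/4}V^{3/4}\le\mathrm{Area}(\Sigma)+CV$. For small $V$ the
last term can be absorbed.
\end{proof}

Finally, suppose that $J>0$ and $\de M$ is totally geodesic. Note that
\begin{equation}\label{e:lap}
(-\Delta+J)e^{-u}=Se^{-u}.
\end{equation}
Let $G_y$ be the Green's function of $-\Delta+J$ with Neumann condition and
pole $y$. We use two standard facts of linear theory: $G_y(x)\ge c_0>0$ for all
$x\neq y$, and $\mathrm{dist}(x,y)^2G_y(x)$ has a positive limit as $x\to y$.

\section{Four-manifolds}\label{s:four}

Assume the hypotheses of Theorem~\ref{t:const}. Let $\phi>0$ be the first
eigenfunction of the form $\int_M(6|\gra\phi|^2+R\phi^2)+2\oint_{\de M}h\phi^2$,
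with eigenvalue $\lambda_1$. The metric $\phi^2g$ has minimal boundary and
scalar curvature $\lambda_1\phi^{-2}$. Positivity of the Yamabe constant forces
$\lambda_1>0$, and a minimal umbilic boundary is totally geodesic. So in this
section we may assume that
$$J>0,\qquad \de M\text{ is totally geodesic},\qquad \kappa>0 .$$

\begin{proposition}\label{p:dens}
For each $\psi\in C^3(M)$ there is a unique $u=U(\psi)\in C^3(M)$ such that
$$W\in\Gamma_2^+,\qquad \gs_2(W)=\frac{\kappa\,e^\psi}{\int_Me^\psi},\qquad
u_n=0\ \text{ on }\de M,\qquad\int_Mu=0 .$$
It is smooth if $\psi$ is. The map $U:C^3(M)\to C^3(M)$ is continuous and
sends bounded sets to precompact sets.
\end{proposition}

\begin{proposition}\label{p:f}
If $\kappa<2\pi^2$ and $f>0$ is smooth, there is a smooth $u$ with
$W\in\Gamma_2^+$, $\gs_2(W)=fe^{-4u}$ and $u_n=0$ on $\de M$.
\end{proposition}

\begin{proposition}\label{p:hemi}
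If $\kappa\ge2\pi^2$, then $(M,g)$ is conformal to the round hemisphere.
\end{proposition}

Propositions~\ref{p:f} and \ref{p:hemi} give Theorem~\ref{t:f}: the metric
$\hat g=e^{-2u}g$ has $\gs_2$ curvature $f$, and $\mathcal B_{\hat g}=0$
because its boundary is totally geodesic. Theorem~\ref{t:const} follows by
taking $f=1$, or by taking the round metric in the case of the hemisphere.

\subsection{Conformal Metric with Given $\gs_2$ Density}

Proposition~\ref{p:dens} is a nonlinear eigenvalue problem; compare
\cite{GV03} and \cite{CW}. For $0<t\le1$ and $\varphi>0$, the function
$W\mapsto\tr W-\sqrt{t|W|^2+\varphi^2}$ is concave, and its derivative
$$a=g-\frac{tW}{\sqrt{t|W|^2+\varphi^2}}$$
satisfies $0<a<2g$ for every $W$. So (\ref{e:t}) is always elliptic. When
$\varphi$ does not depend on $u$, the linearization in $u$ is
\begin{equation}\label{e:lin}
\mathcal Lv=a^{ij}\big(v_{ij}+2u_iv_j-\langle\gra u,\gra v\rangle g_{ij}\big).
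\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:dens}]
Choose $t_0\in(0,1)$ with $J^2>t_0|A|^2$. Let $\psi_t$, $t_0\le t\le1$, be the
affine path from $\log(J^2-t_0|A|^2)$ to $\psi$. We look for
$(u,c)\in C^{2,1/2}(M)\times\mathbb R$ with
\begin{equation}\label{e:path}
S=\sqrt{t|W|^2+e^{\psi_t+c}},\qquad u_n=0\ \text{ on }\de M,\qquad\int_Mu=0 .
\end{equation}
At $t=t_0$ the pair $(0,0)$ is a solution.

(1) Openness. The linearization at a solution is
$(v,c')\mapsto\mathcal Lv-c'e^{\psi_t+c}/(2S)$, acting on pairs with $v_n=0$
and $\int_Mv=0$. It is Fredholm of index zero into $C^{0,1/2}(M)$. On its
kernel $\mathcal Lv$ does not change sign, so $v$ is constant by the strong
maximum principle and Hopf's lemma. Hence $v=0$ and $c'=0$, and the implicit
function theorem applies.

(2) Closedness. At a maximum point of $u$ we have $\gra u=0$ and
$\Delta u\le0$; on $\de M$ this is a consequence of $u_n=0$. At that point
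$e^{\psi_t+c}\le S^2\le J^2$, which bounds $c$ from above. Solutions are $C^4$
by Theorem~\ref{t:der}, so (\ref{e:kappa}) gives
$$e^c\int_Me^{\psi_t}=\int_M(S^2-t|W|^2)\ge2\int_M\gs_2(W)=2\kappa ,$$
which bounds $c$ from below. Theorem~\ref{t:der} with $p=0$ now bounds
$\|u\|_{C^4}$ in terms of $g$ and $\|\psi\|_{C^3}$. Thus (\ref{e:path}) is
solvable at $t=1$, where (\ref{e:kappa}) determines $c$.

(3) Uniqueness and continuity. The difference of two solutions satisfies a
linear elliptic equation without zeroth order term, and the Neumann condition.
It is therefore constant, hence zero. The $C^4$ bound shows that $U$ sends
bounded sets to precompact sets. Together with uniqueness, this implies that
$U$ is continuous.
\end{proof}

\subsection{Conformal Metric with Given $\gs_2$ Curvature}

We use Schaefer's theorem \cite[Theorem 11.3]{GT}: a continuous map
$\mathcal T$ of a Banach space into itself, sending bounded sets to precompact
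sets, has a fixed point if the solutions of $v=s\mathcal T(v)$, $0\le s\le1$,
form a bounded set.

\begin{proof}[Proof of Proposition~\ref{p:f}]
After replacing $g$ by $e^{-2U(0)}g$, we may assume $A\in\Gamma_2^+$. With this
background metric, define $\mathcal T(v)=U(\log f-4v)$ on $C^3(M)$. Suppose that
$v=s\mathcal T(v)$. Then $u=\mathcal T(v)$ solves (\ref{e:p}) with $p=4s$ and
$\lambda=\kappa/\int_Mfe^{-pu}$, and $u$ is smooth by Theorem~\ref{t:der}.
Since $\int_Mu=0$, Theorem~\ref{t:osc} bounds $|u|$, and hence $|\log\lambda|$.
Theorem~\ref{t:der}, with $t=1$ and $\psi=\log(2\lambda f)$, then bounds $u$
and $v=su$ in $C^3$.

So $\mathcal T$ has a fixed point $u$, which solves (\ref{e:p}) with $p=4$. The
function $u-\frac14\log\lambda$ is the required solution.
\end{proof}

\subsection{The Hemisphere}

\begin{proof}[Proof of Proposition~\ref{p:hemi}]
Fix $y\in\de M$ and put $u=-\log G_y$ on $M\setminus\{y\}$. Then $u_n=0$ on the
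boundary, and $S=0$ by (\ref{e:lap}). Hence $2\gs_2(W)=-|W|^2$.

Take Fermi coordinates $x$ centered at $y$, and let $r=|x|$. As
$\epsilon\to0$, the functions $\epsilon^2G_y(\epsilon x)$ tend to a positive
multiple of $|x|^{-2}$ on compact subsets of the punctured closed half-space.
By the Schauder estimates the convergence holds in $C^2$. Since
$|x|^{-4}dx^2$ is flat, it follows that
$$\gra u=2r^{-1}\gra r+o(r^{-1}),\qquad W=o(r^{-2}),\qquad
\langle X,\gra r\rangle=(4+o(1))r^{-3}.$$
The half-sphere $\{r=\epsilon\}$ has area $(\pi^2+o(1))\epsilon^3$. Integrating
(\ref{e:X}) over its exterior and letting $\epsilon\to0$, we find
$$\kappa=2\pi^2-\frac12\int_M|W|^2 .$$
So $\kappa=2\pi^2$, and $G_y^2g$ is Ricci flat for every $y\in\de M$.

By the formula for $W$, a metric $v^{-2}g$ is Einstein exactly when the
trace-free part of $\hess v+vA$ vanishes. This condition is linear in $v$.
Choose distinct $y,y'\in\de M$ and set $v=1/G_y+1/G_{y'}$. Then $v$ is positive
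and Lipschitz on all of $M$, and $\hat g=v^{-2}g$ is Einstein on the connected
set $M\setminus\{y,y'\}$. There $w=1/v$ satisfies $(-\Delta+J)w=\mu w^3$ for a
constant $\mu$, with $w_n=0$. Being Lipschitz, $w$ is a weak solution on $M$,
and so it is smooth. Integrating the equation shows that $\mu>0$.

Rescale so that $Ric_{\hat g}=3\hat g$. Then
$\frac32\mathrm{Vol}(\hat g)=\kappa=2\pi^2$. Near $\de M$ write
$\hat g=dx_n^2+g_{x_n}$. The Einstein equation expresses $\de_n^2g_{x_n}$
through terms of lower order in $\de_n$, and it is invariant under
$x_n\mapsto-x_n$. As $\de_ng_{x_n}=0$ on $\de M$, all odd normal derivatives
vanish there. The double of $(M,\hat g)$ is therefore a smooth closed manifold
with $Ric=3\hat g$ and volume $8\pi^2/3$. By the equality case of Bishop's
volume theorem, it is the unit sphere. The reflection of the double is an
isometry whose fixed set is the hypersurface $\de M$. Hence $\de M$ is an
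equator and $M$ is a hemisphere.
\end{proof}

\section{Proof of Theorem~\ref{t:osc}}\label{s:osc}

\begin{proof}
Since $\kappa<2\pi^2$, we can fix $\theta<1$ such that
$$q=\Big(\frac{\kappa}{2\pi^2\theta}\Big)^{1/3}<1 .$$
Let $v_0$ be given by Lemma~\ref{l:iso} for this $\theta$ and the metric
$f^{1/2}g$, whose volume and area elements are $f$ and $f^{3/4}$ times those
of $g$. Put $s_0=\min u$ and $\Omega_s=\{u<s\}$, and define
$$V(s)=\int_{\Omega_s}f,\qquad m(s)=\int_{\Omega_s}\gs_2(W),\qquad
z(s)=\Big(\frac12\int_{\Omega_s}\rho(W)(\gra u,\gra u)\Big)^{1/3},$$
$$E(s)=\lambda e^{-ps}V(s),\qquad I(s)=\int_{s_0}^sE,\qquad
s_1=\sup\{s:V(s)\le v_0\}.$$
Then $s_0\le s_1\le\max u$. The functions $m$ and $z$ are nondecreasing and
vanish at $s_0$, and $m\le\kappa$ by (\ref{e:kappa}). By Lemma~\ref{l:alg}(b),
$z>0$ on $(s_0,s_1)$. We bound $s_1-s_0$ and $\max u-s_1$ separately.

(1) A differential inequality.

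Let $s\in(s_0,s_1)$ be a regular value of $u$; by Sard's theorem, almost every
$s$ is one. The level set $\Sigma=\{u=s\}$ is transversal to $\de M$ because
$u_n=0$. On $\Sigma$ put $\nu=\gra u/|\gra u|$, $\tau=T(W)(\nu,\nu)$ and
$\varrho=\rho(W)(\nu,\nu)$. Integrate (\ref{e:div}) over $\Omega_s$. There is no
flux through $\de M$, and $\langle T(W),A\rangle>0$ by Lemma~\ref{l:alg}(a).
This gives the first of the following relations, and the coarea formula gives
the other two:
$$\oint_\Sigma\tau|\gra u|\le2m-z^3,\qquad
\oint_\Sigma\varrho|\gra u|=6z^2z',\qquad
\oint_\Sigma\frac{\gs_2(W)}{|\gra u|}=m' .$$
By Lemma~\ref{l:alg}(b),
$$3^{1/4}\gs_2(W)^{3/4}\le(\tau|\gra u|)^{1/4}(\varrho|\gra u|)^{1/4}
\Big(\frac{\gs_2(W)}{|\gra u|}\Big)^{1/2}.$$
So H\"older's inequality yields
$$\Big(\oint_\Sigma\gs_2(W)^{3/4}\Big)^4\le2\,(2m-z^3)z'\,(zm')^2 .$$
By (\ref{e:p}) and Lemma~\ref{l:iso}, the left side equals
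$$(\lambda e^{-ps})^3\Big(\oint_\Sigma f^{3/4}\Big)^4\ge64\pi^2\theta\,E^3 .$$
Applying the arithmetic-geometric mean inequality to the three nonnegative
numbers $(2m-z^3)z'$, $zm'$, $zm'$, we conclude that
\begin{equation}\label{e:mono}
\Big(2mz-\frac{z^4}4\Big)'=(2m-z^3)z'+2zm'\ge3(32\pi^2\theta)^{1/3}E .
\end{equation}

(2) The bound for $s_1-s_0$.

The integrand defining $z^3$ vanishes at critical points of $u$. By the coarea
formula, $z^3$ is therefore absolutely continuous, and so is $z^4$. Since $mz$
is nondecreasing, we may integrate (\ref{e:mono}) to get
$$3(32\pi^2\theta)^{1/3}I\le2mz-\frac{z^4}4\le\frac34(2m)^{4/3}
\qquad\text{on }(s_0,s_1),$$
where the second step is Young's inequality. Equivalently,
\begin{equation}\label{e:key}
4I\le m\Big(\frac m{2\pi^2\theta}\Big)^{1/3}.
\end{equation}
In particular $4I\le qm\le\kappa$. On the other hand, inserting
$e^{-pu}=e^{-ps}+p\int_u^se^{-pr}dr$ into $m(s)=\lambda\int_{\Omega_s}fe^{-pu}$
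gives
$$m=E+pI\le E+qm .$$
Thus $m\le E/(1-q)$. Since $E=I'$ almost everywhere, (\ref{e:key}) now implies
$I\le C(I')^{4/3}$, with $C$ depending only on $\theta$ and $q$. The function
$I$ is Lipschitz, and it is positive for $s>s_0$. Hence $(I^{1/4})'\ge c>0$
almost everywhere on $(s_0,s_1)$. As $I\le\kappa/4$, we obtain $s_1-s_0\le C$.

(3) The bound for $\max u-s_1$.

By the definition of $s_1$ we have $\int_{\{u\le s_1\}}f\ge v_0$. Since $S>0$
and $J>0$, equation (\ref{e:lap}) and Green's formula give, for every $x\in M$,
$$e^{-u(x)}=\int_MG_x\,Se^{-u}\ge c_0\int_MSe^{-u}=c_0\int_MJe^{-u}
\ge c_0v_0\min(J/f)\,e^{-s_1}.$$
So $\max u\le s_1+C$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:der}}\label{s:der}

\begin{proof}
The equation is elliptic, so linear theory shows that $u\in C^4(M)$, and that
$u$ is smooth if $\psi$ is. Below, positive constants depend only on $g$,
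$t_0$ and $\Lambda$. Put $\varphi=e^{(\psi-pu)/2}$, so that $c\le\varphi\le C$
and
\begin{equation}\label{e:sq}
S^2=t|W|^2+\varphi^2 .
\end{equation}
We estimate
$$K=S+2|\gra u|^2=\Delta u+|\gra u|^2+J .$$
We have $K\ge S\ge\varphi\ge c$ and $|W|\le S/\sqrt{t_0}$. Also $S>0$ gives
$K\le2(\Delta u+J)$. Therefore
\begin{equation}\label{e:K}
|\gra u|^2+|\hess u|+|\gra\varphi|^2+|\Delta\varphi|\le CK,\qquad
K\le4|\hess u|+C .
\end{equation}

(1) On the boundary, $|K_n|\le C_0K$.

By Lemma~\ref{l:bdy}, $K_n=S_n=W_{nn,n}$. Differentiating (\ref{e:sq}) in the
normal direction and using the lemma again, we get
$$(S-tW_{nn})S_n=t\sum_{\ga,\gb}W_{\ga\gb}A_{\ga\gb,n}
+\tfrac12\varphi^2\psi_n .$$
Let $W^T=[W_{\ga\gb}]$. The right side is bounded in absolute value by
$C(t|W^T|^2+\varphi^2)$, because $\varphi\ge c$. For the left side,
$$2S(S-tW_{nn})\ge S^2-t^2W_{nn}^2\ge S^2-tW_{nn}^2=t|W^T|^2+\varphi^2 .$$
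Hence $|S_n|\le C_0S\le C_0K$.

(2) In the interior, $\mathcal LK\ge cK^2-CK$.

Here $\mathcal L$ is the operator (\ref{e:lin}) with $a=g-tW/S$. Recall that
$0<a<2g$, and note that $\tr a=4-t\ge3$. By (\ref{e:sq}), $S$ is the norm of
the pair $(\sqrt t\,W,\varphi)$, so
$|\gra S|^2\le t|\gra W|^2+|\gra\varphi|^2$. Differentiating (\ref{e:sq}) once
and twice therefore gives
\begin{equation}\label{e:diff}
a^{ij}W_{ij,k}=\frac\varphi S\,\varphi_k,\qquad
a^{ij}\Delta W_{ij}\ge\frac\varphi S\,\Delta\varphi .
\end{equation}
Next we differentiate the definition of $W$ and commute derivatives. By
(\ref{e:K}), all curvature terms are $O(K)$, and we obtain
\begin{align*}
\mathcal L|\gra u|^2&=2u_ka^{ij}W_{ij,k}+2a^{ij}u_{ik}u_{jk}+O(K),\\
\mathcal L(\Delta u)&=a^{ij}\Delta W_{ij}-2a^{ij}u_{ik}u_{jk}
+(\tr a)|\hess u|^2+O(K).
\end{align*}
Add these and $\mathcal LJ=O(K)$. By (\ref{e:diff}), (\ref{e:K}) and
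$\varphi\le S$,
$$\mathcal LK\ge3|\hess u|^2-CK\ge cK^2-CK .$$

(3) $C^2$ estimates.

Fix a smooth function $d$ on $M$ with $d_n=1$ on $\de M$. By (1), the function
$\log K+(C_0+1)d$ has positive inner normal derivative, so its maximum is
attained at an interior point. There $|\gra K|\le CK$ and $\hess K\le CKg$,
whence
$$cK^2-CK\le\mathcal LK\le CK(1+|\gra u|)\le CK^{3/2}.$$
Thus $K\le C$ at that point, and so on all of $M$. With (\ref{e:K}) and
$\int_Mu=0$, this bounds $\|u\|_{C^2}$.

(4) Higher estimates.

Equation (\ref{e:t}) is concave in $\hess u$. On the bounded range of
arguments given by (3), it is uniformly elliptic and has bounded $C^2$ norm as
a function of $(x,u,\gra u,\hess u)$. For such equations with a Neumann
condition, a $C^2$ bound on $M$ implies a $C^{2,\delta}$ bound on $M$ for some
$\delta>0$. This is the theorem of Evans \cite{Ev} and Krylov \cite{Kr} in the
interior, and of Lions-Trudinger \cite{LiT} and Lieberman-Trudinger
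\cite{LT} at the boundary. Since $\|\psi\|_{C^3}\le\Lambda$, the Schauder
estimates then bound $\|u\|_{C^4}$.
\end{proof}

\end{document}
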